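\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\lm}{\lambda}
\newcommand{\ov}{\overline}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{Polymatroids and Flexipaths in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{flexipath, local connectivity, polymatroid}

\begin{abstract}
A $4$-flexipath in a matroid is an ordered partition $(L,Q_1,\dots,Q_n,R)$ of the ground set that displays a nested sequence of $4$-separations however the sets $Q_i$ are ordered. Brettell, Oxley, Semple, and Whittle classified the $(4,2)$-flexipaths, in which each $Q_i$ has connectivity two and each $Q_i\cup Q_j$ has larger connectivity. We give a short proof of their theorem. The local connectivity and the local coconnectivity between $L$ and unions of the sets $Q_i$ are two polymatroids on $\{1,\dots,n\}$, linked by one inequality, and the classification follows quickly from this inequality. The proof also shows that two outcomes allowed by the original theorem never arise. All of the remaining outcomes do arise.
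\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Flexipaths were introduced by Brettell, Oxley, Semple, and Whittle~\cite{bosw} as part of an effort to find a $4$-connected analogue of the unavoidable-minors theorem for $3$-connected matroids~\cite{doov}. Their main theorem lists the possible types of $(4,2)$-flexipaths. In spirit, it is close to the classifications of flowers by local connectivity in~\cite{ao,osw}.

The proof in~\cite{bosw}, which is the only earlier one that we know, has two stages. The first uses modular cuts to replace the matroid by its clonal core. The second is a case analysis in the clonal core, occupying fourteen lemmas and involving several inductions on the length of the path. In this paper, we work directly in the given matroid. We associate two polymatroids with a flexipath, and deduce the classification from two short lemmas about them. Clonal cores and induction are not needed.

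We begin with the definitions, following~\cite{oxbook} for standard terminology. Let $M$ be a matroid with ground set $E$ and rank function $r$. For disjoint subsets $X$ and $Y$ of $E$, put
\[
\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y),\qquad \lm(X)=\sqcap(X,E-X),
\]
and let $\kappa(X,Y)$ be the least value of $\lm(Z)$ with $X\subseteq Z\subseteq E-Y$. We write $\sqcap^*$ for the function $\sqcap$ of $M^*$, and set
\[
\pi(X,Y)=\bigl(\sqcap(X,Y),\,\sqcap^*(X,Y)\bigr).
\]

Let $\QQ$ be an ordered partition $(L,Q_1,\dots,Q_n,R)$ of $E$. For a subset $I$ of $[n]=\{1,\dots,n\}$, put $Q_I=\bigcup_{i\in I}Q_i$ and $\ov I=[n]-I$. Then $\QQ$ is a \emph{$4$-flexipath} if $\kappa(L,R)=3$ and
\begin{equation}
\label{flex}
\lm(L\cup Q_I)=3\quad\text{for all } I\subseteq[n].
\end{equation}
This agrees with the definition in~\cite{bosw}, since every subset of $[n]$ is an initial segment of some ordering of $[n]$. The sets $Q_i$ are the \emph{internal steps}. For a positive integer $c$, a $4$-flexipath is a \emph{$(4,c)$-flexipath} if $\lm(Q_i)=c$ for all $i$, and $\lm(Q_i\cup Q_j)>c$ for all distinct $i$ and $j$. To \emph{absorb} $Q_i$ is to remove it from the list of internal steps and replace $R$ by $Q_i\cup R$. The result is again a $(4,c)$-flexipath, because $\kappa(L,R)\le\kappa(L,Q_i\cup R)\le\lm(L)$.

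Table~\ref{large} defines four types of $(4,2)$-flexipaths. Its entries are required to hold for all $i$ and all $j\ne i$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Type & $\pi(L,R)$ & $\pi(L,Q_i)=\pi(R,Q_i)$ & $\pi(Q_i,Q_j)$\\ \hline
spike-reminiscent & $(1,2)$ & $(1,1)$ & $(1,0)$\\
paddle-reminiscent & $(2,1)$ & $(1,1)$ & $(0,1)$\\
squashed & $(3,0)$ & $(2,0)$ & $(1,0)$\\
stretched & $(0,3)$ & $(0,2)$ & $(0,1)$
\end{tabular}
\medskip
\caption{The four principal types.}
\label{large}
\end{table}

An internal step $Q_i$ of a $(4,2)$-flexipath is \emph{specially placed} if it satisfies one of
\begin{itemize}
\item[(S1)] $\sqcap(L,R)=\sqcap(L,Q_i)=\sqcap(R,Q_i)=2$;
\item[(S2)] $\sqcap^*(L,R)=\sqcap^*(L,Q_i)=\sqcap^*(R,Q_i)=2$.
\end{itemize}

For long flexipaths, the classification takes the following form. It strengthens \cite[Theorem~1.1]{bosw}, where five internal steps are assumed.

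\begin{theorem}
\label{lite}
Let $\QQ$ be a $(4,2)$-flexipath with $n\ge4$ internal steps. Then either
\begin{itemize}
\item[(i)] no step is specially placed, and $\QQ$ has one of the types in Table~\ref{large}; or
\item[(ii)] exactly one step is specially placed, and absorbing it produces a spike-reminiscent or paddle-reminiscent flexipath.
\end{itemize}
\end{theorem}

The full classification, for all $n\ge2$, is Theorem~\ref{main}, which contains \cite[Theorem~5.15]{bosw}. Its proof consists of Lemma~\ref{ids}, Theorem~\ref{two}, and Lemmas~\ref{bal} and~\ref{unbal}. The rest of the paper is supplementary: Section~\ref{otherc} recovers the results of~\cite{bosw} for $c\ne2$, and Section~\ref{exist} shows that every listed outcome occurs.

\section{Preliminaries}
\label{prelims}

A \emph{polymatroid} on a finite set $S$ is a non-decreasing, submodular, integer-valued function $f$ on the subsets of $S$ with $f(\emptyset)=0$. We abbreviate $f(\{i\})$ and $f(\{i,j\})$ to $f(i)$ and $f(ij)$. Submodularity has two familiar consequences. If $f(i)=0$, then adding $i$ to a set does not change its value. If $f(A\cup\{i\})=f(A)$ for all $i$ in $S$, then $f(S)=f(A)$. A polymatroid taking the value one on every singleton is the rank function of a loopless matroid.

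Recall that $\lm_{M^*}=\lm_M$ and that, by submodularity, $\sqcap$ and $\sqcap^*$ are non-decreasing in each argument. Both identities in the next lemma are standard; the first is \cite[Lemma~2.6]{osw}.

\begin{lemma}
\label{ids}
Let $X$, $Y$, and $Z$ be disjoint sets whose union is $E$. Then
\begin{itemize}
\item[(i)] $\sqcap(X,Y)+\sqcap^*(X,Y)=\lm(X)+\lm(Y)-\lm(X\cup Y)$; and
\item[(ii)] $\sqcap(X,Z)+\sqcap^*(X,Y)=\lm(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula $r^*(A)=|A|+r(E-A)-r(M)$ gives
\[
\sqcap^*(X,Y)=r(Y\cup Z)+r(X\cup Z)-r(Z)-r(M).
\]
Add $r(X)+r(Y)-r(X\cup Y)$ to obtain (i), and add $r(X)+r(Z)-r(X\cup Z)$ to obtain (ii).
\end{proof}

\section{The Polymatroids of a Flexipath}
\label{polys}

Let $\QQ$ be a $4$-flexipath $(L,Q_1,\dots,Q_n,R)$ in $M$. For $I\subseteq[n]$, define
\[
g(I)=\sqcap(L,Q_I)\qquad\text{and}\qquad h(I)=\sqcap^*(L,Q_I).
\]
Since $\QQ$ is also a $4$-flexipath in $M^*$, we may dualize; this interchanges $g$ and $h$. As $R$ does not appear in the definitions, absorbing $Q_n$ simply restricts $g$ and $h$ to $[n-1]$.

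In general, local connectivity is not submodular in either argument. The point of the next theorem is that, in a flexipath, $g$ and $h$ are submodular. Parts (i) and (iv) for single steps are \cite[Lemmas~4.1 and~4.3]{bosw}, and a special case of the additivity established in the proof is \cite[Lemma~5.7(ii)]{bosw}.

\begin{theorem}
\label{two}
The functions $g$ and $h$ are polymatroids on $[n]$. Moreover, for all disjoint subsets $I$ and $J$ of $[n]$,
\begin{itemize}
\item[(i)] $g(I)+h(I)=\lm(Q_I)$;
\item[(ii)] $g(I)+h(J)\le3$;
\item[(iii)] $\pi(L,R)=\bigl(3-h([n]),\,3-g([n])\bigr)$;
\item[(iv)] $\pi(L,Q_I)=\pi(R,Q_I)=\bigl(g(I),\,h(I)\bigr)$; and
\item[(v)] $\pi(Q_I,Q_J)=\bigl(g(I)+g(J)-g(I\cup J),\ h(I)+h(J)-h(I\cup J)\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m(I)=r(L\cup Q_I)-r(L)$ and $m'(I)=r(R\cup Q_I)-r(R)$. Both $m(I)$ and $m'(\ov I)$ are submodular functions of $I$. By \eqref{flex}, their sum is constant, so each satisfies the submodular inequality with equality. As $m(\emptyset)=0$, it follows that $m$ is additive on disjoint sets. Taking $I=[n]$ shows that the constant is $m([n])$, so $m'(\ov I)=m([n])-m(I)=m(\ov I)$. Thus $m'=m$, and
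\[
\sqcap(R,Q_I)=r(Q_I)-m(I)=\sqcap(L,Q_I)=g(I).
\]
Hence $g(I)$ differs from $r(Q_I)$ by an additive function. Therefore $g$ is submodular, and
\[
g(I)+g(J)-g(I\cup J)=r(Q_I)+r(Q_J)-r(Q_I\cup Q_J)=\sqcap(Q_I,Q_J).
\]
As $g$ is non-decreasing and $g(\emptyset)=0$, it is a polymatroid. By duality, so is $h$, and (iv) and (v) hold.

Part (i) is Lemma~\ref{ids}(i) with $X=L$ and $Y=Q_I$, since $\lm(L)=\lm(L\cup Q_I)$. Lemma~\ref{ids}(ii), with $X=L$ and $Z=Q_I$, gives
\[
\sqcap^*(L,Q_{\ov I}\cup R)=3-g(I).
\]
The left-hand side is at least $h(J)$ because $J\subseteq\ov I$, so (ii) holds. Taking $I=[n]$ gives the second coordinate of (iii), and duality gives the first.
\end{proof}

\section{First Consequences for $(4,c)$-Flexipaths}
\label{otherc}

In this section, $\QQ$ is a $(4,c)$-flexipath. By Theorem~\ref{two}(i), for distinct $i$ and $j$,
\begin{equation}
\label{cc}
g(i)+h(i)=c\qquad\text{and}\qquad g(ij)+h(ij)\ge c+1.
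\end{equation}
The next three results correspond to Lemmas~4.5 and~4.6, Theorem~4.13, and Corollary~4.9 of~\cite{bosw}. They are not used in Section~\ref{types}.

\begin{lemma}
\label{short}
If $n\ge2$, then $c\le3$. If $n\ge3$, then $c\le2$.
\end{lemma}

\begin{proof}
For disjoint $I$ and $J$, Theorem~\ref{two}(ii) gives $g(I)+h(I)+g(J)+h(J)\le6$. Take $I=\{1\}$, and take $J=\{2\}$ or $J=\{2,3\}$.
\end{proof}

\begin{corollary}
If $c=3$ and $n\ge2$, then $n=2$ and, in $M$ or $M^*$, the pair $(\pi(L,R),\pi(Q_1,Q_2))$ is $((2,0),(1,1))$, $((1,0),(1,0))$, or $((1,1),(2,0))$.
\end{corollary}

\begin{proof}
Lemma~\ref{short} gives $n=2$. Now $g(1)\le3-h(2)=g(2)$, so $g(1)=g(2)$ by symmetry. By duality, assume that this value is at least two. As $g(12)\le3$, we have $h(12)\ge1$. Hence $h(1)=h(2)=1$ and $g(1)=g(2)=2$. By \eqref{cc}, the pair $(g(12),h(12))$ is $(3,1)$, $(3,2)$, or $(2,2)$. Apply Theorem~\ref{two}(iii) and (v).
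\end{proof}

\begin{corollary}
Suppose $c=1$. Let $A=\{i:g(i)=1\}$ and $B=\{i:h(i)=1\}=\ov A$. Then $g$ and $h$ induce simple matroids on $A$ and $B$, respectively, whose ranks sum to at most three. Moreover, $\pi(L,R)=(3-h(B),3-g(A))$.
\end{corollary}

\begin{proof}
As $h(A)=0=g(B)$, simplicity follows from \eqref{cc}. The rest is Theorem~\ref{two}(ii) and (iii).
\end{proof}

\section{The Classification of $(4,2)$-Flexipaths}
\label{types}

Throughout this section, $\QQ$ is a $(4,2)$-flexipath $(L,Q_1,\dots,Q_n,R)$ with $n\ge2$. By Theorem~\ref{two}(i) and (ii), its polymatroids satisfy
\begin{itemize}
\item[(A)] $g(i)+h(i)=2$ for all $i$;
\item[(B)] $g(ij)+h(ij)\ge3$ for all distinct $i$ and $j$; and
\item[(C)] $g(I)+h(J)\le3$ for all disjoint $I$ and $J$.
\end{itemize}
Call $Q_i$ \emph{balanced} if $g(i)=h(i)=1$, or equivalently, if $\pi(L,Q_i)=\pi(R,Q_i)=(1,1)$. A balanced step is never specially placed.

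Table~\ref{small} gives the remaining types from~\cite{bosw}. Each requires that $n=3$ and that every internal step is balanced. The last column lists $\pi(Q_1,Q_2)$, $\pi(Q_1,Q_3)$, and $\pi(Q_2,Q_3)$, up to relabelling the steps. A flexipath is also called V\'amos-inspired if it satisfies that row in $M^*$. It is \emph{nasty} if it satisfies one of the last three rows.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Type & $\pi(L,R)$ & the three values $\pi(Q_i,Q_j)$\\ \hline
relaxed-spike-reminiscent & $(0,2)$ & $(1,0),\ (1,0),\ (1,0)$\\
relaxed-paddle-reminiscent & $(2,0)$ & $(0,1),\ (0,1),\ (0,1)$\\
prism-like & $(0,0)$ & $(0,0),\ (0,0),\ (0,0)$\\
tightened-prism-like & $(0,1)$ & $(0,0),\ (0,0),\ (0,0)$\\
doubly-tightened-prism-like & $(1,1)$ & $(0,0),\ (0,0),\ (0,0)$\\
V\'amos-inspired & $(0,1)$ & $(0,0),\ (0,0),\ (1,0)$\\
mixed nasty & $(1,1)$ & $(0,0),\ (0,1),\ (1,0)$\\
plane nasty & $(1,1)$ & $(0,0),\ (0,0),\ (1,0)$\\
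dual-plane nasty & $(1,1)$ & $(0,0),\ (0,0),\ (0,1)$
\end{tabular}
\medskip
\caption{The types that require three internal steps.}
\label{small}
\end{table}

\begin{lemma}
\label{bal}
If every internal step is balanced, then one of the following holds.
\begin{itemize}
\item[(i)] $\QQ$ is spike-reminiscent or paddle-reminiscent.
\item[(ii)] $n=3$ and, in $M$ or $M^*$, the flexipath $\QQ$ has a type in Table~\ref{small}.
\item[(iii)] $n=2$, with $\pi(L,R)=(1,1)$ and $\pi(Q_1,Q_2)=(0,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $g$ and $h$ are the rank functions of loopless matroids $G$ and $H$ on $[n]$. By (B), no two elements are parallel in both. By Theorem~\ref{two}(iii) and (v),
\begin{equation}
\label{dict}
\begin{aligned}
\pi(L,R)&=(3-r(H),\,3-r(G)),\\
\pi(Q_i,Q_j)&=\begin{cases}
(1,0)&\text{if $i$ and $j$ are parallel in $G$,}\\
(0,1)&\text{if $i$ and $j$ are parallel in $H$,}\\
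(0,0)&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}

Suppose $r(G)=1$. Then $H$ is simple and, by (C), every proper subset of $[n]$ has rank at most two in $H$. Thus either $H\cong U_{2,n}$, or $n=3$ and $H\cong U_{3,3}$. By \eqref{dict}, $\QQ$ is spike-reminiscent or relaxed-spike-reminiscent, respectively. The case $r(H)=1$ is dual.

Now let $G$ and $H$ both have rank at least two. We claim that they have a common independent set $I$ of size two. Take $\{i,j\}$ independent in $G$. If it is independent in $H$, the claim holds. If not, choose $k$ outside the parallel class of $H$ containing $i$ and $j$. In $G$, the element $k$ is parallel to at most one of $i$ and $j$, so we may take $I$ to be $\{i,k\}$ or $\{j,k\}$. This proves the claim.

As $g(I)=h(I)=2$, condition (C) gives $g(\ov I)\le1$ and $h(\ov I)\le1$. By (B), $|\ov I|\le1$, so $n\le3$. If $n=2$, then $G\cong H\cong U_{2,2}$, and (iii) holds. If $n=3$, then each of $G$ and $H$ is isomorphic to $U_{3,3}$, to $U_{2,3}$, or to $P=U_{1,2}\oplus U_{1,1}$. Comparing \eqref{dict} with Table~\ref{small}, we obtain the following list, up to interchanging $G$ and $H$.
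\begin{center}
\begin{tabular}{c|c|l}
$G$ & $H$ & Type\\ \hline
$U_{3,3}$ & $U_{3,3}$ & prism-like\\
$U_{2,3}$ & $U_{3,3}$ & tightened-prism-like\\
$U_{2,3}$ & $U_{2,3}$ & doubly-tightened-prism-like\\
$P$ & $U_{3,3}$ & V\'amos-inspired\\
$P$ & $U_{2,3}$ & plane nasty\\
$P$ & $P$ & mixed nasty
\end{tabular}
\end{center}
Thus (ii) holds.
\end{proof}

By (A), a step that is not balanced has $g(i)=2$ or $h(i)=2$. Up to duality and relabelling, the next lemma therefore covers all other flexipaths.

\begin{lemma}
\label{unbal}
If $g(n)=2$, then one of the following holds.
\begin{itemize}
\item[(i)] $\QQ$ is squashed.
\item[(ii)] $Q_n$ satisfies {\rm (S1)} and all other internal steps are balanced. Moreover, if $n\ge3$, then absorbing $Q_n$ gives a paddle-reminiscent flexipath.
\end{itemize}
\end{lemma}

\begin{proof}
By (A), $h(n)=0$. Hence, by (C),
\[
h([n])=h([n-1])\le3-g(n)=1.
\]
Suppose $h([n])=0$. Then $g(i)=2$ for all $i$ by (A), while $g(ij)=g([n])=3$ for all distinct $i$ and $j$ by (B) and (C). By Theorem~\ref{two}(iii)--(v), $\QQ$ is squashed.

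Suppose $h([n])=1$. By Theorem~\ref{two}(iii) and (iv), $Q_n$ satisfies (S1). Take $i<n$. If $h(i)=0$, then $h(in)=0$, so $g(in)\ge3$ by (B). Then (C) gives
\[
1=h([n])=h([n]-\{i,n\})\le3-g(in)\le0,
\]
a contradiction. Hence $h(i)=1$, and $Q_i$ is balanced.

Finally, let $n\ge3$. For each $i<n$, there is some $j$ in $[n]-\{i,n\}$, and
\[
g(in)\le3-h(j)=2=g(n).
\]
Therefore $g([n])=g(n)=2$. Now $h$ equals one on every non-empty subset of $[n-1]$ and so, by (B), $g$ equals two on every subset of $[n-1]$ of size at least two. These restrictions are the polymatroids of the flexipath obtained by absorbing $Q_n$. By Theorem~\ref{two}(iii)--(v), that flexipath is paddle-reminiscent.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $\QQ$ be a $(4,2)$-flexipath $(L,Q_1,\dots,Q_n,R)$ in a matroid $M$, with $n\ge2$. Then at most one step is specially placed, and the following hold.
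\begin{itemize}
\item[(i)] When no step is specially placed, one of these outcomes occurs:
\begin{itemize}
\item[(a)] $\QQ$ is spike-reminiscent, paddle-reminiscent, squashed, or stretched;
\item[(b)] $n=3$ and, in $M$ or $M^*$, the flexipath $\QQ$ is relaxed-spike-reminiscent, prism-like, tightened-prism-like, doubly-tightened-prism-like, V\'amos-inspired, or nasty;
\item[(c)] $n=2$, with $\pi(L,R)=(1,1)$ and $\pi(Q_1,Q_2)=(0,0)$.
\end{itemize}
\item[(ii)] When $n\ge3$ and $Q_n$ satisfies {\rm (S1)}, the flexipath $(L,Q_1,\dots,Q_{n-1},Q_n\cup R)$ is paddle-reminiscent.
\item[(iii)] When $n\ge3$ and $Q_n$ satisfies {\rm (S2)}, the flexipath $(L,Q_1,\dots,Q_{n-1},Q_n\cup R)$ is spike-reminiscent.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose no step is specially placed. If every internal step is balanced, then (i) follows from Lemma~\ref{bal}, since relaxed-paddle-reminiscent is the dual of relaxed-spike-reminiscent. Otherwise, Lemma~\ref{unbal} shows that $\QQ$ is squashed in $M$ or $M^*$, so it is squashed or stretched in $M$.

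Suppose $Q_n$ satisfies (S1). Then $g(n)=2$, and $\QQ$ is not squashed because $\sqcap(L,R)=2$. Thus Lemma~\ref{unbal}(ii) applies. This proves (ii) and shows that no other step is specially placed. The case of (S2) is dual.
\end{proof}

In \cite[Theorem~5.15]{bosw}, part (ii) also allows the outcome relaxed-paddle-reminiscent, and part (iii) also allows relaxed-spike-reminiscent. Excluding these is what lets us replace five by four in Theorem~\ref{lite}.

\begin{proof}[Proof of Theorem~\ref{lite}]
As $n\ge4$, outcomes (b) and (c) of Theorem~\ref{main}(i) are impossible. If there is a specially placed step, relabel it as $Q_n$ and apply Theorem~\ref{main}(ii) or (iii).
\end{proof}

\section{The Existence of Flexipaths}
\label{exist}

We finish by showing that Theorem~\ref{two}(ii) is the only constraint on the two polymatroids. The method, which is used for two individual examples in~\cite{bosw}, is to specify a polymatroid on the steps and then place points freely on each of its elements.

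We need Helgason's natural matroid~\cite{helg}; see also \cite[Section~2]{bcf}. For every polymatroid $\rho$ on a set $S$, there is a matroid whose ground set is a disjoint union of sets $X_s$, for $s\in S$, with the following properties: $|X_s|=\rho(s)$; the set $\bigcup_{s\in A}X_s$ has rank $\rho(A)$ for all $A\subseteq S$; and every permutation of a set $X_s$ that fixes all other elements is an automorphism.

\begin{theorem}
\label{converse}
Let $g$ and $h$ be polymatroids on $[n]$ such that $g(i)+h(i)>0$ for all $i$, and $g(I)+h(\ov I)\le3$ for all $I\subseteq[n]$. Then $g$ and $h$ are the polymatroids of a $4$-flexipath in some matroid.
\end{theorem}

\begin{proof}
Put $w(I)=\sum_{i\in I}h(i)$. Let $S=[n]\cup\{a,b\}$, where $a$ and $b$ are new elements. For $I\subseteq[n]$, define
\begin{align*}
\rho(I)&=w(I)+g(I),\\
\rho(I\cup\{a\})=\rho(I\cup\{b\})&=w(I)+3,\\
\rho(I\cup\{a,b\})&=w(I)+3+h(\ov I).
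\end{align*}
To see that $\rho$ is submodular, it suffices to check that
\[
\rho(A\cup\{x\})-\rho(A)\ge\rho(A\cup\{x,y\})-\rho(A\cup\{y\})
\]
for distinct $x$ and $y$ outside $A$. This holds for $x,y\in[n]$, as each line of the definition is submodular in $I$. Otherwise, by symmetry, we may take $x=a$. Adding $a$ to $I$ raises $\rho$ by $3-g(I)$, while adding $a$ to $I\cup\{b\}$ raises $\rho$ by $h(\ov I)$. Both amounts are non-increasing in $I$, and the first is at least the second. Thus $\rho$ is submodular. Since $\rho(S-\{x\})=w([n])+3=\rho(S)$ for all $x$ in $S$, submodularity implies that $\rho$ is non-decreasing. Hence $\rho$ is a polymatroid.

In the natural matroid of $\rho$, let $L=X_a$, $R=X_b$, and $Q_i=X_i$. These sets are non-empty. The definition of $\rho$ gives
\[
\lm(L\cup Q_I)=3,\qquad \sqcap(L,Q_I)=g(I),\qquad \sqcap(L,Q_{\ov I}\cup R)=3-h(I).
\]
By Lemma~\ref{ids}(ii), $\sqcap^*(L,Q_I)=h(I)$.

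It remains to determine $\kappa(L,R)$. As $\lm$ is submodular, the sets $Z$ with $L\subseteq Z\subseteq E-R$ and $\lm(Z)=\kappa(L,R)$ are closed under intersection. The least of them is invariant under all permutations of each $Q_i$, so it has the form $L\cup Q_I$. Hence $\kappa(L,R)=3$.
\end{proof}

\begin{corollary}
Every outcome in Theorem~\ref{main} occurs, for every value of $n$ for which it is listed. In particular, the bound $n\ge4$ in Theorem~\ref{lite} is best possible.
\end{corollary}

\begin{proof}
By Theorems~\ref{two} and~\ref{converse}, it suffices to give polymatroids satisfying (A), (B), and (C). The pairs of matroids found in the proof of Lemma~\ref{bal} do so, with different parallel pairs chosen in the two copies of $P$. Indeed, (C) is automatic for matroids on at most three elements, and it is clear for $(U_{1,n},U_{2,n})$. For a squashed flexipath, take $g(I)=\min\{3,2|I|\}$ and $h=0$. For a flexipath in which $Q_n$ satisfies (S1), take
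\[
g(I)=\min\{2,\,|I|+|I\cap\{n\}|\}\qquad\text{and}\qquad h(I)=\min\{1,\,|I-\{n\}|\}.
\]
The other outcomes follow by duality.
\end{proof}

\end{document}
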